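# Distribution functions and exact tails of the Hermite distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hermite distributions are the limit laws in the non-central limit theorem. The one of order two is the Rosenblatt distribution, whose distribution function and right tail are obtained from a chi-square expansion. No such expansion is available in higher orders. We treat every order $q\ge3$ and every value of the memory parameter. We first sum the divergent moment series of the characteristic function. This gives an explicit series which converges for every real argument, and an explicit uniformly convergent formula for the distribution function. We then find the exact asymptotics of the right tail, including the constant. They are governed by a nonlinear eigenvalue problem for the Riesz operator, whose solution we prove to be unique and nondegenerate.

## 1. Introduction

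Sums of functions of a long-range dependent Gaussian sequence have one limit law for each Hermite rank $q$ [6, 24]. Rank one gives the normal law. Rank two gives the Rosenblatt distribution, which Veillette and Taqqu [25] analyzed and tabulated; see also [15]. For $q\ge3$ there has been, to our knowledge, no formula for the distribution function, and the tail has been known only on the logarithmic scale. This paper supplies a formula and the exact tail.

We recall how these laws arise. Let $X_i$ be a centered stationary Gaussian sequence with $\mathbb EX_0X_k\sim k^{-D}$, where $0<D<1/q$. For a centered Gaussian variable $X$ of variance $v$, write $:\!X^k\!:\;=v^{k/2}H_k(X/\sqrt v)$, where $H_k$ is the monic Hermite polynomial. Then

$$
\sigma N^{qD/2-1}\sum_{i\le Nt}:\!X_i^q\!:\ \longrightarrow\ Z_{q,D}(t),\qquad \sigma^2=\frac{(1-qD)(2-qD)}{2\,q!},
\tag{1.1}
$$

in the sense of finite-dimensional distributions. The law of $Z=Z_{q,D}(1)$ is the *Hermite distribution*. It has mean $0$ and variance $1$.

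When $q=2$, one has $Z=\sum\lambda_n(\varepsilon_n^2-1)$ with independent standard normal $\varepsilon_n$. The $\lambda_n$ are the eigenvalues of $\sigma\mathcal K_D$, where

$$
(\mathcal K_Df)(t)=\int_0^1|t-t'|^{-D}f(t')\,dt'.
$$

When $q\ge3$, no diagonalization is available. The moments $\mu_k$ are explicit integrals, but they grow too fast for Carleman's criterion, and the Taylor series of $\phi(\theta)=\mathbb Ee^{i\theta Z}$ diverges for every $\theta\neq0$.

Our first result is that the moments nevertheless give $\phi$ explicitly. For every $\theta\ge0$,

$$
\phi(\theta)=\sum_{n=0}^\infty d_n\int_0^\infty e^{-u}\tanh^n\!\big(\log(1+8\theta u^{q/2-1})\big)\,du,
\tag{1.2}
$$

where $d_n$ is an explicit linear combination of $\mu_0,\dots,\mu_n$. A formula for the cumulative distribution function (CDF) follows. Both hold for all linear combinations of values of the process, so they also give its finite-dimensional distributions.

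Our second result is that, with $\xi$ standard normal,

$$
\mathrm P[Z>x]\sim C(q,D)\,\mathrm P[\lambda_1\xi^q>x],\qquad x\to\infty .
\tag{1.3}
$$

The constants $\lambda_1$ and $C(q,D)$ are expressed through the solution of $u=\mathcal K_D(u^{q-1})$. For $q=2$, this is a theorem of Zolotarev [26]; see [1, 25] for the Rosenblatt case.

The closest earlier results are the following.

- Moldavskaya [18] recently proved that Hermite distributions of every order have Schwartz densities.
- The logarithmic order of the tail follows from Borell's theorem [4]. Exact tails of homogeneous functions of finitely many Gaussian variables are obtained in [11] under a nondegeneracy assumption. Laplace's method for Gaussian integrals [8] needs a similar assumption. Here we must prove it. Frank and Lenzmann [9] did so for a related equation on the line, by a different method.
- Formula (1.2) is a form of Borel summation. Borel summability has been proved for anharmonic oscillators [5, 10], for the quartic field in two dimensions [7], and for higher even powers of one variable [20]. We need it for a singular field raised to any power, odd or even, with weights of both signs, and for all real $\theta$.

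The remaining sections are arranged as follows. Section 2 records the moments and sets up a discrete approximation. Section 3 continues $\phi$ analytically, and Section 4 derives (1.2) and the formula for the CDF. Section 5 solves the nonlinear eigenvalue problem, and Section 6 proves (1.3). The last two sections do not depend on Sections 3 and 4, apart from a final remark.

## 2. Moments and discrete approximation of the Hermite distribution

Throughout, $q\ge3$ and $0<D<1/q$. In Sections 2–4 we allow

$$
Z=\sum_jc_jZ_{q,D}(t_j),\qquad \chi=\sum_jc_j\mathbf 1_{(0,t_j]},
$$

where the sums are finite, $0<t_j\le1$, and $\mathbb EZ^2=1$. The Hermite distribution corresponds to $\chi=1$. The diagram formula [19] gives

$$
\mu_k=\mathbb EZ^k=\sigma^k\sum_{g}\frac{(q!)^k}{\prod_{i<j}g_{ij}!}\int_{[0,1]^k}\prod_i\chi(t_i)\prod_{i<j}|t_i-t_j|^{-Dg_{ij}}\,dt .
\tag{2.1}
$$

The sum is over symmetric $k\times k$ matrices of nonnegative integers with zero diagonal and all row sums equal to $q$. By hypercontractivity [13], $|\mu_k|\le k^{qk/2}$.

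The limit in (1.1) does not depend on the choice of $X_i$. We take the FARIMA sequence, whose spectral density is a multiple of $|2\sin(\omega/2)|^{D-1}$. Let $N=2^n$, $n\geq1$, and let $X=N^{D/2}(X_1,\dots,X_N)$, with covariance matrix $\mathbf R$. For functions on $\{1,\dots,N\}$, put

$$
\langle u\rangle=\frac1N\sum_tu(t),\qquad \|u\|_r=\langle|u|^r\rangle^{1/r},\qquad (u,v)=u^{\mathsf T}\mathbf R^{-1}v,\qquad \|u\|^2=(u,\bar u).
$$

The symbol $|u|$ denotes the pointwise modulus. We write $\chi$ also for $t\mapsto\chi(t/N)$, and we define the polynomial

$$
F(y)=\sigma\langle\chi:\!y^q\!:\rangle,
$$

where Wick powers are taken with respect to the variance of $X(t)$. By (1.1), $F(X)\to Z$ in distribution.

For $0\le j\le n$, let $\mathcal D_j$ be the partition of $\{1,\dots,N\}$ into $2^j$ intervals of equal length. Let $\Pi_j$ average over these intervals, and set $\Pi_{-1}=0$ and $\Delta_j=\Pi_j-\Pi_{j-1}$. Constants $c,C$ may change from line to line, but **never depend on $N$**.

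**Lemma 2.1.** *There is $C_0\ge1$ such that, for all real $u$,*

(a) $\big\||u|\big\|\le\|u\|$ *and* $\|(\operatorname{sgn}\chi)u\|\le C_0\|u\|$;

(b) $\|u-\Pi_{j-1}u\|_2\le C_02^{-j(1-D)/2}\|u\|$ *for* $0\le j\le n$;

(c) $\|u\|_q\le C_0\|u\|$.

*Proof.* For finitely supported real $v$ on $\mathbb Z$, let

$$
\mathcal E(v)=\int_{-\pi}^\pi|\hat v(\omega)|^2|2\sin(\omega/2)|^{1-D}d\omega=\sum_{t\ne t'}\gamma(t-t')(v(t)-v(t'))^2 .
$$

By the usual formula for the Fourier coefficients of this weight, $\gamma(k)$ is a positive multiple of $\Gamma(|k|-\frac{1-D}2)/\Gamma(|k|+\frac{3-D}2)$. Thus $\gamma(k)\asymp|k|^{D-2}$. The covariance of $(X_i)$ is the reproducing kernel of a multiple of $\mathcal E$, so

$$
\|u\|^2=cN^{-D}\inf\{\mathcal E(v):v=u\text{ on }\{1,\dots,N\}\}.
$$

The first part of (a) follows from $\mathcal E(|v|)\le\mathcal E(v)$. The weight $|\sin(\omega/2)|^{1-D}$ is in the Muckenhoupt class $A_2$, so the Riesz projection is bounded on the corresponding $L^2$ space [12]. Hence multiplication by the indicator of any half-line is bounded for $\mathcal E$, uniformly in the endpoint. This gives the second part.

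On an interval $I$ of length $l$, the sum of squared deviations of $u$ from its average equals

$$
\frac1{2l}\sum_{t,t'\in I}(u(t)-u(t'))^2\le Cl^{1-D}\sum_{t\neq t'\in I}\gamma(t-t')(u(t)-u(t'))^2 .
$$

Summing over $I\in\mathcal D_{j-1}$ gives (b) for $j\ge1$. For $j=0$, use also $\langle u\rangle^2\le\|u\|^2\operatorname{Var}\langle X\rangle\le C\|u\|^2$.

Finally, $\|\Delta_ju\|_q\le2^{j(1/2-1/q)}\|\Delta_ju\|_2\le C2^{j(D/2-1/q)}\|u\|$. Summing over $j$ gives (c). ∎

Since $qD<1$, we may fix $\varepsilon>0$ with

$$
(q-1)(D/2+3\varepsilon)<(1-D)/2 .
\tag{2.2}
$$

Let $G$ be the compact set of all $x\in\mathbb R^N$ such that, for $0\le j\le n$ and $1\le k\le q$,

$$
\|\Delta_jx\|_\infty\le C_12^{j(D/2+\varepsilon)},\qquad \|\Delta_j(\chi:\!x^k\!:)\|_\infty\le C_12^{jk(D/2+\varepsilon)} .
\tag{2.3}
$$

Let $\rho(y)$ be the distance from $y$ to $G$ in the norm $\|\cdot\|$.

**Lemma 2.2.** *If $C_1$ is large enough, then $\mathrm P[\rho(X)>r]\le e^{-r^2/2}$ for all $r\ge0$ and all $N$.*

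*Proof.* We have $|\mathbf R_{tt'}|\le CN^D(1+|t-t'|)^{-D}$ and $kD<1$. Hence the average of $\chi:\!X^k\!:$ over $I\in\mathcal D_j$ has variance at most $C2^{jkD}$. The same holds for $X$ itself with $k=1$. Hypercontractivity, Markov's inequality with a moment of order greater than $2/\varepsilon$, and a union bound give $\mathrm P[X\in G]\ge1/2$ for large $C_1$. The Gaussian isoperimetric inequality [3] states that the distance to a set of probability at least $1/2$ exceeds $r$ with probability at most $\mathrm P[\xi>r]\le e^{-r^2/2}$. ∎

## 3. Analytic continuation of the characteristic function

For a polynomial of degree $q$ in one normal variable, one continues the characteristic function by rotating the line of integration through the angle $-(\arg\theta)/q$. This is possible as long as the angle is less than $\pi/4$ in absolute value. Rotating all $N$ coordinates would cost a factor $e^{cN}$. We therefore split $y=p+A$ and rotate only $A$, which is the atypically large part of $y$.

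Fix an integer $L\ge\max(2q,1+1/\varepsilon)$. For $I\in\mathcal D_j$, let $\ell_I(p)$ be the value of $\Delta_jp$ on $I$, and put

$$
U(p)=\sum_{j=0}^n\sum_{I\in\mathcal D_j}\big(2^{-j(D/2+3\varepsilon)}\ell_I(p)\big)^{2L}.
$$

Let $p=p(y)$ minimize $\frac12\|y-p\|^2+U(p)$, and let $A=y-p=\nabla U(p)$. Gradients and Hessians refer to the inner product $(\cdot,\cdot)$. Since $U$ is smooth and convex, $A$ is smooth and Lipschitz in $y$, with derivative

$$
A'=B(1+B)^{-1},\qquad B=\nabla^2U(p)\ge0 .
$$

Let $x\in G$ be a nearest point to $y$, and write $g=p-x$ and $m=1+\rho(y)$.

**Lemma 3.1.** *One has*

$$
\|A\|^2\le\rho^2+C,\qquad\|g\|\le Cm,\qquad\|g\|_q^q\le Cm^{3/2}.
\tag{3.1}
$$

*Moreover, for every real diagonal matrix $M$ with entries in $[-1,1]$,*

$$
|\det(1+iMA')|\le\exp(Cm^{2-\varepsilon}).
\tag{3.2}
$$

*Proof.* By (2.3), $U(x)\le C$. Minimality gives $\frac12\|A\|^2+U(p)\le\frac12\rho^2+C$. This proves the first two bounds in (3.1). It also shows that $\|\Delta_jg\|_\infty\le C2^{j(D/2+3\varepsilon)}m^{1/L}$. By Lemma 2.1(b) and (2.2),

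$$
\|\Delta_jg\|_q^q\le\|\Delta_jg\|_\infty^{q-1}\|\Delta_jg\|_2\le C2^{-cj}m^{3/2}.
$$

Summing the norms gives the third bound.

For (3.2), note that $1+iMA'=(1+(1+iM)B)(1+B)^{-1}$ and $\det(1+B)\ge1$. For $I\in\mathcal D_j$, put $\omega_I(u)=2^{-j(D/2+2\varepsilon)}|\ell_I(u)|$. Then

$$
Bu=\sum_Ib_I\ell_I(u)u_I,\qquad (u_I,\cdot)=\ell_I,\qquad 0\le b_I\le C2^{-2j}\omega_I(p)^{2L-2},
$$

because $\varepsilon(2L-2)\ge2$. We have $|\ell_I(u)|\le2^{j/2}\|u\|_2$ and $\|u\|_2\le C_0\|u\|$, and therefore $\|u_I\|_2\le C2^{j/2}$. Thus $(1+iM)B$ is a sum of rank-one operators $T_I$ whose norms with respect to $\|\cdot\|_2$ are at most $C\omega_I(p)^{2L-2}$.

Expansion in principal minors and the Gram–Hadamard inequality give $|\det(1+\sum T_I)|\le\prod(1+\|T_I\|)$. Since $\omega_I(p)\le\omega_I(x)+\omega_I(g)$, it follows that

$$
\log|\det(1+iMA')|\le C\sum_I\omega_I(x)^{2L-2}+C\sum_I\omega_I(g)^{2-\varepsilon}.
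$$

The first sum is bounded, because $\omega_I(x)\le C_12^{-j\varepsilon}$. Lemma 2.1(b) gives $\sum_{I\in\mathcal D_j}\omega_I(g)^2\le C2^{-4j\varepsilon}m^2$. By Hölder's inequality, level $j$ contributes at most

$$
C2^{j\varepsilon/2}\big(2^{-4j\varepsilon}m^2\big)^{1-\varepsilon/2}
$$

to the second sum. These terms add up to at most $Cm^{2-\varepsilon}$. ∎

The next lemma shows that the leading term of $F$ depends only on $A$. Estimates of this type, for real shifts, are familiar from the variational method in field theory [2].

**Lemma 3.2.** *Let $\Lambda=m^2+\langle|\chi||A|^q\rangle$ and $\delta=1/(4q)$. If $V$ is real, $|V|\le|A|$ and $\|V\|\le\|A\|$, then*

$$
\big|F(y+iV)-\sigma\langle\chi(A+iV)^q\rangle\big|\le C\Lambda^{1-\delta}.
$$

*Proof.* Put $W=(g+A+iV)\mathbf 1_{\chi\ne0}$. By Lemma 2.1(a) and (3.1), $\|W\|^2+\|W\|_q^q\le C\Lambda$. The binomial formula for Hermite polynomials gives

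$$
F(y+iV)=\sigma\sum_{k=0}^q\binom qk\langle\chi:\!x^k\!:W^{q-k}\rangle .
$$

The term $k=q$ is bounded, by (2.3). The term $k=0$ differs from $\sigma\langle\chi(A+iV)^q\rangle$ by at most $C\|g\|_q\Lambda^{1-1/q}\le C\Lambda^{1-\delta}$.

For $1\le k\le q-1$, put $l=q-k$ and $\kappa=k/(q-1)\le1$. By orthogonality,

$$
\langle\chi:\!x^k\!:W^l\rangle=\sum_{j=0}^n\big\langle\Delta_j(\chi:\!x^k\!:)\,\big(W^l-(\Pi_{j-1}W)^l\big)\big\rangle .
$$

Since $\kappa/2+(l-\kappa)/q=1-k/(2q-2)<1$, Hölder's inequality and Lemma 2.1(b) give

$$
\|W^l-(\Pi_{j-1}W)^l\|_1\le C\|W-\Pi_{j-1}W\|_2^\kappa\|W\|_q^{l-\kappa}\le C2^{-j\kappa(1-D)/2}\Lambda^{1-k/(2q-2)} .
$$

By (2.2), $k(D/2+\varepsilon)<\kappa(1-D)/2$. So (2.3) shows that the sum over $j$ is at most $C\Lambda^{1-\delta}$. ∎

Sectors below are taken on the Riemann surface of the logarithm.

**Theorem 3.3.** *The function $\phi$ extends holomorphically from $(0,\infty)$ to the sector $|\arg\theta|<q\pi/4$. On each smaller sector $|\arg\theta|<\vartheta_0<q\pi/4$, there is $C$ such that*

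$$
|\phi^{(k)}(\theta)|\le C^{k+1}(k!)^{q/2}\exp(C|\theta|^{4q}),\qquad k\ge0 .
\tag{3.3}
$$

*Proof.* For a Lipschitz map $V:\mathbb R^N\to\mathbb R^N$, consider

$$
I(\theta,V)=\mathbb E\Big[\exp\Big(i\theta F(X+iV)-i(X,V)+\tfrac12\|V\|^2\Big)\det(1+iV')\Big],
$$

where $V$ and $V'$ are evaluated at $X$. Up to the Gaussian normalizing constant, this is the integral of the closed form $e^{i\theta F(z)-(z,z)/2}\,dz_1\wedge\dots\wedge dz_N$ over the surface $z=y+iV(y)$. By Stokes' theorem, $I$ is constant along a segment of maps $V$, provided that the coefficient of the form has Gaussian decay in $y$, uniformly along the segment. Clearly $I(\theta,0)=\mathbb Ee^{i\theta F(X)}$ for real $\theta$.

*Choice of the surface.* Take $0<\eta\le1/q$ so small that $\lambda=\tan(\vartheta_0/q)+(C_0+1)\eta<1$. Call a real number $\beta$ *admissible* for $\theta=|\theta|e^{i\vartheta}$ if $|\beta+\tan(\vartheta/q)|<\eta/2$. Define

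$$
V_\beta=\big(\beta+\eta\operatorname{sgn}(\chi A^q)\big)A .
$$

This equals $\beta A+\eta(\operatorname{sgn}\chi)A$ for even $q$, and $\beta A+\eta(\operatorname{sgn}\chi)|A|$ for odd $q$. Hence $V_\beta$ is Lipschitz and $|V_\beta|\le\lambda|A|$. By Lemma 2.1(a), $\|V_\beta\|\le\lambda\|A\|$. Almost everywhere, $V_\beta'=MA'$ with $M$ as in Lemma 3.1.

At a point $t$ where $e=\operatorname{sgn}(\chi A^q)\ne0$,

$$
\operatorname{Re}\big(i\theta\chi(A+iV_\beta)^q\big)=-|\theta||\chi||A+iV_\beta|^q\;e\sin\big(\vartheta+q\arctan(\beta+\eta e)\big).
$$

The derivative of $\arctan$ lies in $[1/2,1]$ on $[-1,1]$. For admissible $\beta$, the argument of the sine therefore has the sign of $e$, and its modulus lies between $q\eta/4$ and $3q\eta/2<\pi/2$. Lemma 3.2 now yields

$$
\operatorname{Re}\big(i\theta F(y+iV_\beta)\big)\le|\theta|\big(-c\langle|\chi||A|^q\rangle+C\Lambda^{1-\delta}\big)\le C|\theta|m^{2-2\delta}.
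\tag{3.4}
$$

*Bounds.* By (3.1), (3.2), (3.4) and Young's inequality, the modulus of the integrand in $I(\theta,V_\beta)$ is at most

$$
\exp\big(C|\theta|m^{2-2\delta}+\tfrac12\lambda^2\rho^2+Cm^{2-\varepsilon}\big)\le C\exp\big(C|\theta|^{4q}+\tfrac12\lambda\rho^2\big).
$$

By Lemmas 3.2 and 2.1(c), $|F(y+iV_\beta)|\le Cm^q$. By Lemma 2.2,

$$
\mathbb E\big[m^{qk}e^{\lambda\rho^2/2}\big]\le C^{k+1}(k!)^{q/2}.
$$

Thus $I(\theta,V_\beta)$ is holomorphic on the open set where $\beta$ is admissible, and it satisfies (3.3) there uniformly in $N$.

*Identification.* For fixed $N$, $\rho(y)-\|y\|$ is bounded. Hence (3.4) and $\lambda<1$ give the Gaussian decay required for Stokes' theorem. The admissible $\beta$ form an interval, and $V_\beta$ is affine in $\beta$. So $\phi_N(\theta)=I(\theta,V_\beta)$ does not depend on the admissible $\beta$, and $\phi_N$ is holomorphic for $|\arg\theta|<\vartheta_0$.

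For $\theta>0$, take $\beta=0$ and consider the segment $\tau V_0$, $0\le\tau\le1$. We have

$$
\operatorname{Im}\langle\chi(A+i\tau V_0)^q\rangle\ge c\tau\langle|\chi||A|^q\rangle .
$$

The imaginary part of the difference in Lemma 3.2 is a polynomial in $\tau$ of degree at most $q$. It vanishes at $\tau=0$ and is bounded by $C\Lambda^{1-\delta}$ on $[0,1]$, so it is bounded by $C\tau\Lambda^{1-\delta}$. The final bound in (3.4) therefore holds along the whole segment. It follows that $\phi_N(\theta)=\mathbb Ee^{i\theta F(X)}$ for $\theta>0$.

Now $\phi_N\to\phi$ on $(0,\infty)$, and the $\phi_N$ are locally uniformly bounded on the sector. By Vitali's theorem they converge there, together with their derivatives. The limit satisfies (3.3). ∎

## 4. Obtaining the CDF from the moments

Put $s=q/2-1$, so that $q\pi/4=s\pi/2+\pi/2$, and define

$$
b(t)=\sum_{k=0}^\infty\frac{\mu_k(it)^k}{k!\,\Gamma(1+sk)} .
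\tag{4.1}
$$

Since $|\mu_k|\le k^{(s+1)k}$ and $\Gamma(1+x)\ge(x/e)^x$, the $k$th coefficient is at most $(e^{1+s}s^{-s})^k\le e^{2k}$ in modulus. The series therefore converges for $|t|<e^{-2}$.

The next proposition is the classical argument of Watson and Nevanlinna (see [22]). We include it because we need the growth rate of $b$.

**Proposition 4.1.** *The function $b$ extends holomorphically to $|\arg t|<\pi/2$. On smaller sectors, $|b(t)|\le C\exp(C|t|^{1/s'})$, where $s'=s+1/(4q)$. For every $\theta>0$,*

$$
\phi(\theta)=\int_0^\infty e^{-u}\,b(\theta u^s)\,du .
\tag{4.2}
$$

*Proof.* Let $\mathcal C_r$ be the upward-oriented contour formed by the rays $\arg v=\pm(\pi/2+\eta)$, $|v|\ge r$, and the arc of $|v|=r$ joining them through $v=r$. For $|\arg t|<\pi/2$ and small $\eta$, put

$$
\tilde b(t)=\frac1{2\pi i}\int_{\mathcal C_r}e^v\phi(tv^{-s})\frac{dv}v .
$$

By Theorem 3.3, this is holomorphic in $t$ and independent of $r$ and $\eta$. The choice $r=\max(1,|t|^{1/s'})$ gives the growth bound.

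By (3.3), each $\phi^{(k)}$ has a limit at $0$ within smaller sectors. The limit is $i^k\mu_k$, as one sees along the real axis. The Taylor remainder of order $k$ is at most $C^{k+1}(k!)^s|\theta|^k$ for $|\theta|\le1$. Insert the Taylor expansion into the integral, take $r=k$, and use Hankel's formula for $1/\Gamma$. This gives the first $k$ terms of (4.1), with an error of at most $C^{k+1}|t|^k$. Thus $\tilde b=b$ for small $t$.

Finally, substitute $v=u\zeta$ with $\zeta\in\mathcal C_{1/2}$. By Fubini's theorem, the right side of (4.2) equals

$$
\frac1{2\pi i}\int_{\mathcal C_{1/2}}\frac{\phi(\theta\zeta^{-s})}{\zeta(1-\zeta)}\,d\zeta .
$$

Closing the contour to the right, around the pole $\zeta=1$, gives $\phi(\theta)$. ∎

We make the continuation of $b$ explicit by a conformal map, as is done for perturbation series in physics [14]. Let

$$
w(t)=\tanh\log(1+8t)=\frac{(1+8t)^2-1}{(1+8t)^2+1},\qquad J_n(\theta)=\int_0^\infty e^{-u}w(\theta u^s)^n\,du .
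$$

With $[w^n]$ denoting the coefficient of $w^n$, let

$$
d_n=\sum_{k=0}^n\frac{(i/8)^k\mu_k}{k!\,\Gamma(1+sk)}\;[w^n]\left(\sqrt{\frac{1+w}{1-w}}-1\right)^{k}.
$$

Finally, put $\phi_{[n]}=\sum_{l=0}^nd_lJ_l$, $T_n=n^{1/(4q^2)}$ and

$$
\Psi_n(x)=\frac12-\frac1\pi\int_0^{2T_n}\min\Big(1,2-\frac\theta{T_n}\Big)\operatorname{Im}\big(e^{-i\theta x}\phi_{[n]}(\theta)\big)\frac{d\theta}\theta .
$$

Both $\phi_{[n]}$ and $\Psi_n$ involve $Z$ only through the first $n$ of the moments (2.1).

**Theorem 4.2.** *For every $\theta\ge0$, the series $\sum_nd_nJ_n(\theta)$ converges absolutely to $\phi(\theta)$. For $\theta$ in a bounded interval,*

$$
|\phi(\theta)-\phi_{[n]}(\theta)|\le C\exp\big(-cn^{1/(q-1)}\big).
$$

*Moreover,*

$$
\sup_{x\in\mathbb R}\big|\mathrm P[Z\le x]-\Psi_n(x)\big|\longrightarrow0,
$$

*and this convergence is faster than every power of $1/n$.*

*Proof.* The map $w$ sends the region $|\arg(1+8t)|<\pi/4$ conformally onto the unit disc. Its inverse is $t(w)=\frac18\big(\sqrt{(1+w)/(1-w)}-1\big)$. Since $1/8<0.13<e^{-2}$, this region is covered by the disc $|t|\le0.13$ and a sector of half-angle less than $\pi/2$. Therefore $b(t(w))=\sum d_nw^n$ in the unit disc.

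On $|w|=1-h$ we have $|t(w)|\le Ch^{-1/2}$. Cauchy's estimate with $h=\frac12n^{-2s'/(1+2s')}$ gives

$$
|d_n|\le C\exp(Cn^\alpha),\qquad \alpha=\frac1{1+2s'}=\frac1{q-1+1/(2q)} .
\tag{4.3}
$$

For $t\ge0$, one has $0\le w(t)\le\exp(-(1+8t)^{-2})$. Let $0\le\theta\le T$ with $T\ge1$. Splitting the integral at $u=(n/T^2)^{1/(q-1)}$ gives

$$
J_n(\theta)\le2\exp\Big(-\tfrac1{81}(n/T^2)^{1/(q-1)}\Big).
\tag{4.4}
$$

Since $\alpha<1/(q-1)$, we may integrate (4.2) term by term. The assertions about $\phi$ follow.

Next, $w(t)\le8t$ and the Cauchy–Schwarz inequality give $J_l(\theta)\le C\theta J_l(\theta)^{1/2}$ for $l\ge2$. We also have

$$
\frac{1-1/(2q^2)}{q-1}>\alpha>\frac1q .
$$

So (4.3) and (4.4) imply

$$
\sup_{0<\theta\le2T_n}\theta^{-1}|\phi(\theta)-\phi_{[n]}(\theta)|\le C\exp(-n^{1/q}).
$$

Replacing $\phi_{[n]}$ by $\phi$ thus changes $\Psi_n$ by at most $CT_n\exp(-n^{1/q})$.

After this replacement, $\Psi_n$ is the convolution of the CDF with the de la Vallée Poussin kernel at scale $1/T_n$. The CDF is continuous, since a nonzero multiple Wiener–Itô integral has a density [21]. Uniform convergence follows.

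For the rate only, we use the theorem of [18] that $\int\chi\,dZ_{q,D}$ has a Schwartz density for every nonzero bounded $\chi$. By Fourier inversion, the smoothing error is at most $\pi^{-1}\int_{T_n}^\infty|\phi(\theta)|\,d\theta/\theta$. This decreases faster than every power of $1/n$. ∎

*Remark.* The number of terms in (2.1) grows quickly with $k$. Theorem 4.2 is an exact formula with an error estimate, and we make no claim about its numerical cost.

## 5. Nonlinear eigenvalue problem for the Hermite distribution

From now on $\chi=1$. We translate $[0,1]$ to $[-a,a]$, $a=1/2$, and write $\mathcal K$ for $\mathcal K_D$. Call $u$ a *ground state* if it is continuous, positive and even on $[-a,a]$, nonincreasing on $[0,a]$, and

$$
u=\mathcal K(u^{q-1}).
\tag{5.1}
$$

The idea is to study (5.1) through its derivative, where a comparison principle holds.

Let $k_-(t,t')=|t-t'|^{-D}-(t+t')^{-D}$, which is positive on $(0,a]^2$. Let $\mathcal K_-$ be the operator on $(0,a)$ with this kernel. It represents $\mathcal K$ on odd functions.

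If $\psi$ has bounded variation, then $\mathcal K\psi$ is absolutely continuous. Indeed, its derivative is the convolution of $|t|^{-D}$ with the measure $d(\psi\mathbf 1_{[-a,a]})$. In particular, ground states are absolutely continuous. For even absolutely continuous $\psi$, we obtain on $(0,a)$

$$
-(\mathcal K\psi)'=\mathcal L\psi:=\mathcal K_-(-\psi')+\psi(a)k_-(\cdot,a).
\tag{5.2}
$$

Thus $\mathcal L\psi$ increases when $-\psi'$ and $\psi(a)$ increase.

**Lemma 5.1.** *Let $u$ be a ground state and $Q=u^{q-2}$. For every even absolutely continuous $v$,*

$$
\int_0^atu^{q-1}\big[-v'-(q-1)\mathcal L(Qv)\big]dt=\big(1-(q-1)D\big)\int_0^au^{q-1}v\,dt-a\,u(a)^{q-1}v(a).
\tag{5.3}
$$

*Consequently, if $v(a)=0$ and $0\le-v'\le(q-1)\mathcal L(Qv)$ on $(0,a)$, then $v=0$.*

*Proof.* We have

$$
\mathcal K(tu^{q-1})(t)=tu(t)-\int_{-a}^a(t-t')|t-t'|^{-D}u(t')^{q-1}dt' .
$$

This odd function has derivative $tu'+Du$. The symmetry of $k_-$ and an integration by parts give

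$$
\int_0^atu^{q-1}\mathcal L\psi\,dt=\int_0^a(tu'+Du)\psi\,dt .
$$

Another integration by parts gives

$$
\int_0^atu^{q-1}(-v')\,dt=\int_0^a\big(u+(q-1)tu'\big)Qv\,dt-a\,u(a)^{q-1}v(a).
$$

Subtracting the first identity, with $\psi=(q-1)Qv$, proves (5.3).

In the last assertion, $v\ge0$ and the left side of (5.3) is nonpositive. Since $(q-1)D<1$, we get $v=0$. ∎

**Proposition 5.2.** *There is at most one ground state. If $u$ is a ground state, the equation $v=(q-1)\mathcal K(u^{q-2}v)$ has no nonzero solution in $L^2$.*

*Proof. Uniqueness.* Let $u$ and $u_2$ be ground states with $c=u(a)/u_2(a)\le1$, and put $\tilde u=cu_2$. Then $\tilde u=c^{2-q}\mathcal K(\tilde u^{q-1})$, so $-\tilde u'\ge\mathcal L(\tilde u^{q-1})$.

Define an even function $z$ by $z(a)=u(a)$ and $-z'=\min(-u',-\tilde u')$ on $(0,a)$. Then $0<z\le\min(u,\tilde u)$. By the monotonicity of $\mathcal L$,

$$
\mathcal L(z^{q-1})\le\min\big(\mathcal L(u^{q-1}),\mathcal L(\tilde u^{q-1})\big)\le-z'.
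$$

The function $v=u-z$ therefore satisfies $v(a)=0$ and

$$
0\le-v'\le\mathcal L(u^{q-1}-z^{q-1})=\mathcal L(Sv),\qquad S=\sum_{j=0}^{q-2}u^jz^{q-2-j}.
$$

Here $0\le S\le(q-1)Q$ and $0\le-S'\le-(q-1)Q'$. Hence $\mathcal L(Sv)\le(q-1)\mathcal L(Qv)$, and Lemma 5.1 gives $v=0$. Thus $u\le\tilde u$, and

$$
u(a)=\mathcal K(u^{q-1})(a)\le\mathcal K(\tilde u^{q-1})(a)=c^{q-2}u(a).
$$

This forces $c=1$ and $u=u_2$.

*Nondegeneracy.* Let $v=(q-1)\mathcal K(Qv)$. We first check that $v$ is absolutely continuous. Split $|t|^{-D}$ into a Lipschitz kernel and a kernel of small $L^1$ norm. The equation becomes $v=v_0+Tv$, where $v_0$ is Lipschitz and $T$ is a contraction on both $L^2$ and $W^{1,1}$. The Neumann series shows that $v\in W^{1,1}$.

We may treat the odd and even parts of $v$ separately. If $v$ is odd, then $|v|\le(q-1)\mathcal K_-(Q|v|)$ on $(0,a)$. By (5.2), $\omega=-u'\ge0$ satisfies

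$$
\omega=(q-1)\mathcal K_-(Q\omega)+u(a)^{q-1}k_-(\cdot,a).
$$

Multiply the inequality by $Q\omega$ and integrate. This gives $\int_0^aQ|v|k_-(\cdot,a)\le0$, so $v=0$.

Suppose $v$ is even. Pairing its equation with $u^{q-1}$ gives $\int u^{q-1}v=(q-1)\int u^{q-1}v$, so this integral vanishes. The left side of (5.3) is zero, and therefore $v(a)=0$.

Put $\bar v(t)=\int_{|t|}^a|v'|$. Then $|v|\le\bar v$ and $|(Qv)'|\le-(Q\bar v)'$ on $(0,a)$. It follows that

$$
-\bar v'=(q-1)|\mathcal L(Qv)|\le(q-1)\mathcal L(Q\bar v).
$$

By Lemma 5.1, $\bar v=0$. ∎

We now connect (5.1) with $Z$. Let $q'=q/(q-1)$, and define $\mathcal S^*:L^{q'}(-a,a)\to L^2(\mathbb R)$ by

$$
(\mathcal S^*\psi)(y)=c_D\int_{-a}^a(t-y)_+^{-(1+D)/2}\psi(t)\,dt .
$$

The constant $c_D$ is chosen so that $\|\mathcal S^*\psi\|^2=\int\psi\,\mathcal K\psi$. From here on, $\|\cdot\|$ is the norm of $L^2(\mathbb R)$.

Since $qD<1$, the map $t\mapsto|t-\cdot|^{-D}$ is continuous into $L^q$. So $\mathcal K=\mathcal S\mathcal S^*$ is compact from $L^{q'}$ to $C[-a,a]$, and $\mathcal S:L^2(\mathbb R)\to L^q$ is compact. Taqqu's representation [24] states that $Z$ is distributed as the multiple Wiener–Itô integral $\sigma I_q(f)$, where $f$ is the kernel of the form

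$$
f(g_1,\dots,g_q)=\int_{-a}^a\mathcal Sg_1\cdots\mathcal Sg_q\,dt .
$$

We write $f(g^q)$ for $f(g,\dots,g)$.

**Theorem 5.3.** *There is exactly one ground state $u$. Put $E=\int u^q$ and $h=E^{-1/2}\mathcal S^*(u^{q-1})$. The maximum of $f(g^q)$ over $\|g\|=1$ is $f_*=E^{1-q/2}$. It is attained only at $h$ when $q$ is odd, and only at $\pm h$ when $q$ is even. The eigenvalues $1=\nu_1>\nu_2\ge\nu_3\ge\cdots\geq 0$ of $v\mapsto\mathcal K(u^{q-2}v)$ are square summable, and*

$$
(q-1)\nu_2<1 .
$$

*Proof.* By compactness, $\|\mathcal Sg\|_q$ attains its maximum on the unit sphere. Let $g$ be any maximizer and $\psi=|\mathcal Sg|^{q-2}\mathcal Sg$. The Lagrange condition gives $\mathcal S^*\psi=\|\mathcal S\|^qg$, and so $\psi$ maximizes $\int\psi\,\mathcal K\psi/\|\psi\|_{q'}^2$.

The kernel is positive, so $\psi$ has constant sign. Replacing $g$ by $-g$ if necessary, assume $\psi\ge0$. Then $\mathcal Sg$, a positive multiple of $\mathcal K\psi$, is continuous and strictly positive on $[-a,a]$.

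By the strict form of Riesz's rearrangement inequality [16, Theorem 3.9], $\psi$ is a translate of its symmetric decreasing rearrangement. Since its support is $[-a,a]$, it is even and nonincreasing on $[0,a]$. Thus a multiple of $\mathcal Sg$ is a ground state. Proposition 5.2 gives $g=h$, and the assertions about the maximum follow from $\mathcal Sh=E^{-1/2}u$.

The operator $\mathcal S^*u^{q-2}\mathcal S$ is nonnegative and Hilbert–Schmidt. It has the same nonzero eigenvalues as $\mathcal K(u^{q-2}\,\cdot)$, and it fixes $h$. Its quadratic form is

$$
\int u^{q-2}(\mathcal Sg)^2=f(h^{q-2},g,g)/f_* .
\tag{5.4}
$$

The second-order condition at the maximum says that $(q-1)f(h^{q-2},g,g)\le f_*\|g\|^2$ for $g\perp h$. Hence $(q-1)\nu_2\le1$, and Proposition 5.2 excludes equality. ∎

## 6. Tails of the Hermite distribution

With the notation of Theorem 5.3, define

$$
\lambda_1=\sigma\Big(\int u^q\Big)^{1-q/2},\qquad C(q,D)=e^{-(q-1)/2}\prod_{n=2}^\infty\frac{e^{-(q-1)\nu_n/2}}{\sqrt{1-(q-1)\nu_n}} .
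$$

By that theorem, the product converges to a finite positive number.

**Theorem 6.1.** *For every $q\ge3$ and $0<D<1/q$, relation (1.3) holds. Explicitly, as $x\to\infty$,*

$$
\mathrm P[Z>x]\sim\frac{n_q\,C(q,D)}{\sqrt{2\pi}}\Big(\frac x{\lambda_1}\Big)^{-1/q}\exp\Big(-\frac12\Big(\frac x{\lambda_1}\Big)^{2/q}\Big),
$$

*where $n_q=1$ for odd $q$ and $n_q=2$ for even $q$.*

*Proof.* Let $\xi=I_1(h)$. Let $Y$ be the sequence of Gaussian coordinates in an orthonormal basis of $h^\perp$, which we identify with $\ell^2$. Let $f_j$ be the restriction of $f(h^{q-j},\cdot)/f_*$ to $h^\perp$, and put $T_j(Y)=I_j(f_j)$. The Lagrange condition gives $f_1=0$, so

$$
\frac Z{\lambda_1}=P_Y(\xi):=H_q(\xi)+\sum_{j=2}^q\binom qjH_{q-j}(\xi)T_j(Y).
$$

By (5.4), $T_2(Y)$ is distributed as $\sum_{n\ge2}\nu_n(\varepsilon_n^2-1)$.

*Control of the $T_j$.* Let $T_{j,l}$ be the $(j-l)$-fold integral of $f_j$, taking values in $(\ell^2)^{\otimes l}$. Truncate the kernels to finitely many coordinates, and choose a subsequence of truncations along which all $T_{j,l}$ converge almost surely. Define $T_j$ as the limit along this subsequence. At every point $y_0$ of convergence, and for all $g\in\ell^2$, the binomial formula for the truncations gives

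$$
T_j(y_0+g)=\sum_{l=0}^j\binom jl\big\langle T_{j,l}(y_0),g^{\otimes l}\big\rangle .
$$

Choose a compact set $G\subset\mathbb R^{\mathbb N}$ of such points, of probability at least $1/2$, on which all $T_{j,l}$ are bounded. Put $\rho(y)=\min\{\|g\|:y-g\in G\}$. By the isoperimetric inequality [3], $\mathbb Ee^{\lambda\rho(Y)^2/2}<\infty$ for every $\lambda<1$. For a minimizing $g$,

$$
T_j(y)=f_j(g^j)+O\big((1+\rho)^{j-1}\big),
\tag{6.1}
$$

$$
P_y(\xi)=f\big((\xi h+g)^q\big)/f_*+O\big((1+|\xi|+\rho)^{q-1}\big).
\tag{6.2}
$$

*Localization.* Write $x=\lambda_1r^q$. For each $\eta>0$, the event $\xi^2+\rho^2>(1+\eta)r^2$ has probability $o(r^{-1}e^{-r^2/2})$. Outside this event, $Z>x$ and (6.2) imply that $\gamma=(\xi h+g)/r$ satisfies

$$
\|\gamma\|^2\le1+\eta,\qquad f(\gamma^q)\ge f_*-O(1/r).
$$

Since $\mathcal S$ is compact, maximizing sequences have subsequences converging in norm to a maximizer. Fix a small $\epsilon>0$. By Theorem 5.3, if $\eta$ is small and $r$ is large, then $\gamma$ lies within $\epsilon$ of $h$, or of $\pm h$ when $q$ is even. For even $q$, the law of $(Z,\xi)$ is invariant under $\xi\mapsto-\xi$. Therefore

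$$
\mathrm P[Z>x]=n_q\,\mathrm P\big[P_Y(\xi)>r^q,\ |\xi-r|\le\epsilon r,\ \rho\le\epsilon r\big]+o(r^{-1}e^{-r^2/2}).
\tag{6.3}
$$

*Passage to the limit.* On the region in (6.3), formula (6.1) gives

$$
P_y(\xi)=\xi^q+\binom q2\xi^{q-2}\big(T_2(y)-1\big)+O\big(r^{q-3}(1+\rho)^3\big),
\tag{6.4}
$$

with a constant independent of $\epsilon\le1/2$. Substitute $\xi=r+\tau/r$. The probability on the right of (6.3) becomes

$$
\frac{e^{-r^2/2}}{r\sqrt{2\pi}}\ \mathbb E\int_{\mathbb R}e^{-\tau-\tau^2/(2r^2)}\,\mathbf 1_r(\tau,Y)\,d\tau,
$$

where $\mathbf 1_r$ is the indicator of the event. By (6.4), $\mathbf 1_r$ converges almost everywhere to the indicator of $\{\tau>(q-1)(1-T_2(Y))/2\}$.

It remains to dominate the integrand. By (6.1), $T_2\le\nu_2\rho^2+C(1+\rho)$. If $\mathbf 1_r=1$ and $\tau<0$, then (6.4) and $\rho\le\epsilon r$ give

$$
q(1-\epsilon)^{q-1}|\tau|\le\frac{r^q-\xi^q}{r^{q-2}}\le\Big(\binom q2\nu_2+C\epsilon\Big)\rho^2+C(1+\rho).
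$$

Because $(q-1)\nu_2<1$, a small enough choice of $\epsilon$ yields $|\tau|\le\lambda\rho^2/2+C$ with some $\lambda<1$. The integrand is thus bounded by $e^{-\tau}\mathbf 1\{\tau\ge-\lambda\rho^2/2-C\}$, which is integrable.

By dominated convergence, the expectation tends to

$$
\mathbb E\exp\Big(\frac{q-1}2\big(T_2(Y)-1\big)\Big)=C(q,D).\qquad∎
$$

For odd $q$, the law of $Z$ is symmetric, so the theorem also gives the left tail. We finish with two consequences. The first extends the right-tail corollary of [25].

**Corollary 6.2 (Overshoot).** *For $\alpha>0$,*

$$
\lim_{x\to\infty}\frac{\mathrm P[Z>x+\alpha x^{1-2/q}]}{\mathrm P[Z>x]}=\exp\Big(-\frac{\alpha}{q\lambda_1^{2/q}}\Big).
$$

*Proof.* Insert both arguments into the formula of Theorem 6.1. ∎

The second gives the exact size of the diagram sums (2.1). Formulas of this type are known in physics as Lipatov asymptotics [17].

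**Corollary 6.3 (Large moments).** *As $k\to\infty$ with $qk$ even,*

$$
\mu_k\sim C(q,D)\,\lambda_1^k\,(qk-1)!! .
$$

*Proof.* Integrating (1.3) against $kx^{k-1}$ gives $\mathbb EZ_+^k\sim C(q,D)\lambda_1^k\,\mathbb E(\xi^q)_+^k$, since bounded ranges of $x$ contribute only exponentially in $k$. For odd $q$, the result follows by symmetry. For even $q$, (6.2) gives $Z\ge-C(1+|\xi|+\rho)^{q-1}$. Hence $\mathbb EZ_-^k\le C^kk^{(q-1)k/2}$, which is negligible. ∎

*Remark.* By Corollary 6.3, the series (4.1) has radius of convergence exactly $s^sq^{-q/2}/\lambda_1$. It follows that the angle $q\pi/4$ in Theorem 3.3 is optimal. If (3.3) held on a wider sector, the proof of Proposition 4.1 would continue $b$ to a sector of half-angle greater than $\pi/2$. Since $b(-\bar t)=\overline{b(t)}$, there would then be no singular point on the circle of convergence, which is impossible.
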